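\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}

\newcommand{\bF}{{\bf F}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bT}{{\bf T}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\PG}{{\rm PG}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gc}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gre}{\epsilon}
\newcommand{\gl}{\lambda}
\newcommand{\rhoh}{\hat{\rho}}
\newcommand{\dt}[2]{\langle #1,#2\rangle}

\title{The association schemes on the non-tangent lines of a conic
and their fusions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
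\maketitle

\begin{abstract}
The orbits of $\PGL(2,q)$ on pairs of non-tangent lines of a nonsingular conic in $\PG(2,q)$ form
a coherent configuration $\cR(q)$. Hollmann and Xiang proved that, for even $q$, the configuration
$\cR(q^2)$ has a fusion with four classes on the hyperbolic lines and three classes on the elliptic
lines, and they found its intersection parameters. We give a short proof of this theorem. A single
Gauss sum yields a representation of the multiplicative group of the field by matrices indexed by
the lines. The fusion and all its parameters then come from multiplying the subgroups of orders
$q-1$, $q+1$ and $q^2-1$.

The same representation shows that the elliptic scheme is pseudocyclic in even characteristic. We
also determine the relations and valencies of $\cR(q)$, for every $q$, by one change of coordinate.
\end{abstract}

\section{Introduction}

Consider a nonsingular conic $\cO$ in the plane $\PG(2,q)$, where $q$ is a prime power. A line that
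is not tangent to $\cO$ is {\em hyperbolic\/} if it contains two points of $\cO$, and
{\em elliptic\/} if it contains none. The stabilizer $\PGL(2,q)$ of $\cO$ permutes these lines, and
its orbits on ordered pairs of them form a coherent configuration $\cR(q)$.

Hollmann and Xiang \cite{HX} described the relations of $\cR(q)$ by means of the cross-ratio, and
showed that each type of line carries an association scheme \cite[Theorems 4.3, 4.6 and 4.7]{HX}.
For even $q$ they proved that the elliptic scheme, which goes back to \cite{thesis}, is
pseudocyclic \cite[Theorem 6.9(ii)]{HX}. Their work culminates in the theorem that, for even $q$, a
certain merging of the relations of $\cR(q^2)$ is again a coherent configuration, with explicit
parameters \cite[Theorem 7.2]{HX}. The purpose of this paper is to give a simple proof of this
fusion theorem. We reprove the other results just mentioned as well, and no result of \cite{HX} is
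assumed.

The hyperbolic part of the fusion theorem was conjectured by de Caen and van Dam \cite{CD}. Ebert,
Egner, Hollmann and Xiang established it by computation \cite{note} and again by geometry
\cite{eehx}, and Tanaka \cite{tanaka} obtained it from character theory. The proof in \cite{HX},
which covers both types of line, expresses the intersection parameters of $\cR(q^2)$ as numbers of
solutions of quadratic equations, and then sums them over the merged classes case by case. The
elliptic fusion can also be reached through relative hemisystems of the Hermitian surface: Monzillo
and Siciliano \cite{MS} used the Klein correspondence to identify it with a scheme of Penttila and
Williford \cite{PW}.

Our proof rests on one observation. Over a field of even order $N$, write $\chi$ for the canonical
additive character, $\gre(m)=\pm1$ for the type of a line $m$, and $\rhoh$ for the modified
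cross-ratio of \cite{HX}. Then the matrices
\[
U_1=I,\qquad U_a(\ell,m)=\frac{\gre(m)}{N}\,\chi\Bigl(\frac{\rhoh(\ell,m)}{1+a}\Bigr)\quad(a\neq0,1)
\]
satisfy $U_aU_b=U_{ab}$. For $N=q^2$, the substitution $a\mapsto1/(1+a)$ turns the subgroups of
orders $q-1$, $q+1$ and $q^2-1$ into additive cosets, up to the elements $0$ and $1$. So the sums of
$U_a$ over these subgroups can be written down at once, and together with $I$ and $J$ they span the
Bose--Mesner algebra of the fusion on either type of line. The argument uses no intersection
parameter of $\cR(q^2)$, no character table and no auxiliary geometry, and the two types differ only
by a sign.

Of the earlier proofs, Tanaka's is the closest in spirit, since it too replaces counting by
representation theory. The representation $U$ is related to known work as follows. The permutation
representations of ${\rm Sp}(2n,2^f)$ on vectors and on the quadratic forms polarizing to the
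symplectic form are equivalent over the complex numbers; see Inglis \cite{inglis} and Guest,
Previtali and Spiga \cite{GPS}. The basis in Lemma~\ref{rep} realizes this equivalence for $n=1$.
Splitting such a representation by the commuting action of the scalars is a standard idea in the
theory of Weil representations, see e.g.\ \cite{GT}. We do not use these results. What we add is the
expression for the action of the scalars in terms of $\rhoh$, and its application to the fusion.

The paper is arranged as follows. Section~2 fixes the notation, and Section~3 determines $\cR(q)$
for all $q$. In Section~4 we pass to even characteristic, construct $U$, and deduce that the
elliptic scheme is pseudocyclic. The fusion theorem is proved in Section~5; from the preceding
results it needs only Lemmas \ref{rhoh} and~\ref{rep}. The coarser fusions and the strongly regular
graphs follow in Section~6.

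\section{Definitions and notation}

\subsection{Coherent configurations and association schemes}

A partition $\{R_i\}$ of $\Omega\times\Omega$, with $\Omega$ finite, is a {\em coherent
configuration\/} if the diagonal is a union of parts, the transpose of a part is a part, and the
number
\[
p^k_{i,j}=|\{z\mid (x,z)\in R_i,\ (z,y)\in R_j\}|
\]
is the same for all $(x,y)\in R_k$. These numbers are the {\em intersection parameters\/}. The
diagonal parts divide $\Omega$ into {\em fibres\/}. A {\em fusion\/} is a coarser partition that is
also a coherent configuration. By an {\em association scheme\/} we mean a coherent configuration
with one fibre and symmetric relations; its non-diagonal relations are its {\em classes\/}. As in
\cite{HX}, a configuration is {\em weakly symmetric\/} if it induces an association scheme on every
fibre.

Write $I$ for the identity matrix and $J$ for the all-one matrix. Symmetric $(0,1)$-matrices
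$A_0=I,A_1,\ldots,A_n$ with sum $J$ define an association scheme exactly when their real span is
closed under multiplication, and then $A_iA_j=\sum_kp^k_{i,j}A_k$. This span is the
{\em Bose--Mesner algebra\/}; it is commutative. The scheme is {\em pseudocyclic\/} if the primitive
idempotents of this algebra other than $J/|\Omega|$ all have the same rank.

For a statement $P$, we let $[P]$ be $1$ if $P$ holds and $0$ if not.

\subsection{Lines and the cross-ratio}

We take $\cO=\{(st,s^2,t^2)\mid(s:t)\in\PG(1,q)\}$, and we let $G=\PGL(2,q)$ act by linear
substitutions in $(s,t)$. The point $(s:t)$ is identified with $\xi=s/t$. The line $(z,x,y)^\perp$
meets the conic in the zeros of $xs^2+zst+yt^2$. It is non-tangent when this form has two distinct
zeros in $\PG(1,q^2)$, and we then identify the line with its pair of zeros. So the sets of
hyperbolic and of elliptic lines are
\[
\cL_{1}=\{\{\ga,\gb\}\mid\ga,\gb\in\PG(1,q),\ \ga\neq\gb\},\qquad
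\cL_{-1}=\{\{\ga,\ga^q\}\mid\ga\in\bF_{q^2}\setminus\bF_q\},
\]
and $G$ acts on $\cL=\cL_1\cup\cL_{-1}$ by fractional linear maps. A line $\ell\in\cL_\gre$ has
{\em type\/} $\gre(\ell)=\gre$. Note that $|\cL_\gre|=q(q+\gre)/2$.

Represent points by vectors $\ga=(\ga_0,\ga_1)$, and put $\dt{\ga}{\gb}=\ga_0\gb_1-\ga_1\gb_0$. The
{\em cross-ratio\/} of two lines $\ell=\{\ga,\gb\}$ and $m=\{\gc,\gd\}$ is
\begin{equation}\label{cr}
\rho(\ell,m)=\{r,r^{-1}\},\qquad
r=\frac{\dt{\ga}{\gc}\dt{\gb}{\gd}}{\dt{\ga}{\gd}\dt{\gb}{\gc}}\in\bF_{q^2}\cup\{\infty\}.
\end{equation}
It is symmetric in $\ell$ and $m$, and unchanged when an element of $\PGL(2,q^2)$ is applied to the
four points. The identity
\begin{equation}\label{pl}
\dt{\ga}{\gc}\dt{\gb}{\gd}-\dt{\ga}{\gd}\dt{\gb}{\gc}=\dt{\ga}{\gb}\dt{\gc}{\gd}
\end{equation}
shows that $r$ is well defined and that $r\neq1$. We have $\rho(\ell,m)=\{0,\infty\}$ exactly when
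the two pairs share a point. For $\ell\neq m$ this forces both lines to be hyperbolic.

\section{The coherent configuration and its two association schemes}

For $\gre,\phi\in\{1,-1\}$, let $\cR_{\{r,r^{-1}\}}(\gre,\phi)$ be the set of pairs
$(\ell,m)\in\cL_\gre\times\cL_\phi$ with $\ell\neq m$ and $\rho(\ell,m)=\{r,r^{-1}\}$. Its
{\em valency\/} is the number of such $m$ for a given $\ell\in\cL_\gre$.

\begin{teor}\label{orbits}
The group $G$ is transitive on $\cL_1$ and on $\cL_{-1}$. Its orbits on pairs of distinct lines are
the nonempty sets $\cR_{\{r,r^{-1}\}}(\gre,\phi)$, and the valency of
$\cR_{\{r,r^{-1}\}}(\gre,\phi)$ is
\[
\begin{cases}
2(q-1),&\text{if $r\in\{0,\infty\}$ and $\gre=\phi=1$;}\\
(q-\gre)/2,&\text{if $q$ is odd and $r=-1$;}\\
q-\gre,&\text{if $r\notin\{0,\infty,1,-1\}$ and $r^q=r^{\gre\phi}$;}\\
0,&\text{otherwise.}
\end{cases}
\]
\end{teor}

\begin{proof}
The group $G$ is sharply 3-transitive on $\PG(1,q)$, and its elements $\xi\mapsto a\xi+b$ are
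transitive on $\bF_{q^2}\setminus\bF_q$. This gives the first claim, so we may fix one line
$\ell\in\cL_\gre$.

We introduce a coordinate $u$ on $\PG(1,q^2)$. If $\gre=1$, take $\ell=\{\infty,0\}$ and $u=\xi$. If
$\gre=-1$, take $\ell=\{\ga,\ga^q\}$ and $u=(\xi-\ga^q)/(\xi-\ga)$. In both cases $\ell$ becomes
$\{\infty,0\}$, and the conjugation $\xi\mapsto\xi^q$ becomes $u\mapsto u^{\gre q}$. Let
$C=\{c\in\bF_{q^2}^*\mid c^{\gre q}=c\}$, a group of order $q-\gre$. The maps $u\mapsto cu$ with
$c\in C$ fix $\ell$ and commute with conjugation. Hence they preserve $\PG(1,q)$, and by sharp
3-transitivity they belong to $G$.

Let $r\in\bF_{q^2}\setminus\{0,1\}$. The pairs having cross-ratio $\{r,r^{-1}\}$ with $\ell$ are the
pairs $\{\gc,r\gc\}$ with $\gc\in\bF_{q^2}^*$. Such a pair is a hyperbolic line when conjugation
fixes both points, that is, when $\gc^{\gre q-1}=1$ and $r^{\gre q}=r$. It is an elliptic line when
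conjugation swaps them, that is, when $\gc^{\gre q-1}=r$; this equation is solvable exactly when
$r^{\gre q}=r^{-1}$. So lines of type $\phi$ occur exactly when $r^q=r^{\gre\phi}$, and the
corresponding $\gc$ then form one coset of $C$. Consequently $C$ is transitive on these lines. Each
of them comes from one value of $\gc$ if $r\neq-1$, and from two values if $r=-1$.

Finally, the cross-ratio $\{0,\infty\}$ requires $\gre=\phi=1$. It is attained by the $2(q-1)$ lines
$\{\infty,\gc\}$ and $\{0,\gc\}$ with $\gc\in\bF_q^*$, and these form one orbit under the maps
$u\mapsto cu^{\pm1}$, $c\in\bF_q^*$.
\end{proof}

As $\rho$ is symmetric, counting the sets $\{r,r^{-1}\}$ that occur for $\gre=\phi$ gives the
following.

\begin{cor}\label{schemes}
The orbits of $G$ on $\cL\times\cL$ form a weakly symmetric coherent configuration $\cR(q)$. It
induces an association scheme $\cH(q)$ with $\lfloor(q+1)/2\rfloor$ classes on $\cL_1$, and an
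association scheme $\cE(q)$ with $\lfloor(q-1)/2\rfloor$ classes on $\cL_{-1}$.
\end{cor}

\section{A representation of the multiplicative group in the case of even characteristic}

In this section the plane is taken over a field $\bF$ of even order $N$. Let
$\chi(x)=(-1)^{\Tr(x)}$, where $\Tr$ is the absolute trace. Recall that $\chi(x^2)=\chi(x)$ and that
$\sum_{\gl\in\bF}\chi(\gl x)=N[x=0]$.

The non-tangent lines are now the $N^2$ lines $\ell=(1,x,y)^\perp$, with forms
\[
Q_\ell(s,t)=xs^2+st+yt^2 .
\]
Such a form splits over $\bF$ exactly when $\Tr(xy)=0$, so $\gre(\ell)=\chi(xy)$. Following
\cite{HX}, we encode the cross-ratio $\rho(\ell,m)=\{r,r^{-1}\}$ by the {\em modified cross-ratio\/}
$\rhoh(\ell,m)=1/(r+r^{-1})$. This is read as $0$ if $r\in\{0,\infty\}$, and in particular if
$\ell=m$. The next formula is from \cite[Theorem 5.3]{HX}; we include a short derivation.

\begin{lem}\label{rhoh}
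Let $\ell=(1,x,y)^\perp$ and $m=(1,x',y')^\perp$, and put $w=xy'+x'y$. Then
\[
\rhoh(\ell,m)=xy+x'y'+w+w^2 .
\]
In particular, $\rhoh(\ell,m)\in\bF$ and $\chi(\rhoh(\ell,m))=\gre(\ell)\gre(m)$.
\end{lem}

\begin{proof}
Scale the vectors of the four zeros so that $Q_\ell(z)=\dt{\ga}{z}\dt{\gb}{z}$ and
$Q_m(z)=\dt{\gc}{z}\dt{\gd}{z}$. Comparing coefficients gives $\dt{\ga}{\gb}=\dt{\gc}{\gd}=1$,
$\gc_1\gd_1=x'$ and $\gc_0\gd_0=y'$. By (\ref{pl}), the numerator and the denominator in (\ref{cr})
have sum $1$. Hence $\rhoh(\ell,m)$ is their product, which is
\[
Q_\ell(\gc)Q_\ell(\gd)
=(x\gc_0^2+\gc_0\gc_1+y\gc_1^2)(x\gd_0^2+\gd_0\gd_1+y\gd_1^2)=xy+x'y'+w+w^2 .\qedhere
\]
\end{proof}

For $a\in\bF^*$ we define a real matrix $U_a$, with rows and columns indexed by $\cL$, by
\begin{equation}\label{U}
U_1=I,\qquad U_a(\ell,m)=\frac{\gre(m)}{N}\,\chi\Bigl(\frac{\rhoh(\ell,m)}{1+a}\Bigr)\quad(a\neq1).
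\end{equation}

\begin{lem}\label{rep}
We have $U_aU_b=U_{ab}$ for all $a,b\in\bF^*$, and every row of $U_a$ has sum $1$.
\end{lem}

\begin{proof}
Writing $\chi(yt^2)=\chi(y^{1/2}t)$ and summing over $t$ first, we find
\begin{equation}\label{gauss}
\sum_{s,t\in\bF}\chi(xs^2+cst+yt^2)=
\begin{cases}
N\chi(xy/c^2),&\text{if $c\neq0$;}\\
N^2[x=y=0],&\text{if $c=0$.}
\end{cases}
\end{equation}
By the second case, the $N^2$ functions $f_\ell(z)=\chi(Q_\ell(z))/N$ form an orthonormal basis of
the space of real functions on $\bF^2$. The group $\bF^*$ acts on this space by
$(T_af)(z)=f(a^{1/4}z)$. We claim that $U_a$ is the matrix of $T_a$ in this basis, which implies
$U_aU_b=U_{ab}$.

Let $a=e^2\neq1$, and use the notation of Lemma~\ref{rhoh}. By the first case of (\ref{gauss}), the
$(\ell,m)$-entry of the matrix of $T_a$ is
\[
\frac1{N^2}\sum_{z\in\bF^2}\chi\bigl(Q_\ell(z)+eQ_m(z)\bigr)
=\frac1N\,\chi\Bigl(\frac{(x+ex')(y+ey')}{1+a}\Bigr).
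\]
By Lemma~\ref{rhoh}, the argument of $\chi$ on the right is
\[
\frac{xy+ew+ax'y'}{1+a}=\frac{\rhoh(\ell,m)}{1+a}+x'y'+\frac{w}{1+e}+\Bigl(\frac{w}{1+e}\Bigr)^2 .
\]
The last two terms have the same trace, and $\chi(x'y')=\gre(m)$. This proves the claim.

Finally, $\sum_\ell f_\ell(z)=N[z=0]$. This function is fixed by $T_a$, so $U_a$ fixes the all-one
vector.
\end{proof}

Since $1/(1+a^{-1})=1+1/(1+a)$, Lemma~\ref{rhoh} also gives
\begin{equation}\label{inv}
U_{a^{-1}}(\ell,m)=\gre(\ell)\gre(m)\,U_a(\ell,m).
\end{equation}
So a combination $\sum_ac_aU_a$ with $c_a=c_{a^{-1}}$ vanishes on pairs of lines of different types.
It is therefore block diagonal, with one block on $\cL_1$ and one on $\cL_{-1}$.

\begin{teor}\label{pseudo}
For even $N$, the elliptic scheme $\cE(N)$ is pseudocyclic. Its nontrivial primitive idempotents
have rank $N+1$.
\end{teor}

\begin{proof}
For each nontrivial character $\psi$ of $\bF^*$, put $\Pi_\psi=(N-1)^{-1}\sum_a\psi(a)U_a$. By
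Lemma~\ref{rep}, these matrices are mutually orthogonal idempotents with zero row sums. As $N-1$ is
odd, the nontrivial characters fall into $N/2-1$ pairs $\{\psi,\bar\psi\}$. By (\ref{inv}), the real
matrix $\Pi_\psi+\Pi_{\bar\psi}$ is block diagonal. Its block $E_\psi$ on $\cL_{-1}$ is thus an
idempotent, and by (\ref{U}) it lies in the Bose--Mesner algebra of $\cE(N)$. For $a\neq1$ the
diagonal entries of $U_a$ on $\cL_{-1}$ equal $-1/N$, so
\[
{\rm rank}\,E_\psi={\rm trace}\,E_\psi=\frac{N(N-1)}2\cdot\frac2{N-1}\Bigl(1+\frac1N\Bigr)=N+1 .
\]
Together with $J/|\cL_{-1}|$, we have found $N/2$ nonzero mutually orthogonal idempotents. The
algebra has dimension $N/2$ by Corollary~\ref{schemes}, so these are its primitive idempotents.
\end{proof}

\section{The fusion of $\cR(q^2)$ in the case of even characteristic}

From now on $N=q^2$ with $q$ even, and $\cL$ is the set of non-tangent lines in $\PG(2,q^2)$. For
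$e\in\{0,1\}$, let $\bS_e$ be the set of elements of $\bF_q$ whose trace from $\bF_q$ to $\bF_2$ is
$e$, and let $\bT_e$ be the corresponding subset of $\bF_{q^2}$. Note that $\bF_q\subseteq\bT_0$. Let
$R_0$ be the diagonal of $\cL\times\cL$, and place a pair of distinct lines in one of
$R_1,\ldots,R_5$ according to the set that contains its modified cross-ratio:
\[
R_1:\ \bS_0\setminus\{0\},\qquad R_2:\ \bS_1,\qquad R_3:\ \bT_0\setminus\bF_q,\qquad
R_4:\ \{0\},\qquad R_5:\ \bT_1 .
\]
By Lemma~\ref{rhoh}, $R_5$ consists of all pairs of lines of different types.

For $\ell\in\cL_\gre$ and $(\ell,m)\in R_k$, let $v_i(\gre)$ be the number of lines $n$ with
$(\ell,n)\in R_i$, and let $p^k_{i,j}(\gre)$ be the number of these that also satisfy
$(n,m)\in R_j$. We abbreviate $\eta=1+\gre$. The theorem of Hollmann and Xiang reads as follows.

\begin{teor}\label{main}
The numbers $v_i(\gre)$ and $p^k_{i,j}(\gre)$ are independent of the choice of $\ell$ and $m$. So the
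nonempty sets $R_k\cap(\cL_\gre\times\cL_\phi)$ form a weakly symmetric coherent configuration, which
is a fusion of $\cR(q^2)$. Its parameters are the following.

\noindent{\rm(i)} We have $v_0(\gre)=1$, $v_4(\gre)=\eta(q^2-1)$, and
\[
\bigl(v_1(\gre),v_2(\gre),v_3(\gre),v_5(\gre)\bigr)=\frac{q^2-\gre}2\,\bigl(q-2,\ q,\ q(q-2),\ q^2\bigr).
\]

\noindent{\rm(ii)} For $1\leq i,j,k\leq4$, the numbers $p^k_{i,j}(\gre)=p^k_{j,i}(\gre)$ are those
in Table~\ref{tab}.

\noindent{\rm(iii)} For $i\leq4$ we have $p^i_{5,5}(\gre)=v_5(\gre)$, $p^5_{i,5}(\gre)=v_i(\gre)$
and $p^5_{5,i}(\gre)=v_i(-\gre)$. All other intersection parameters with an index $5$ are zero.
\end{teor}

\begin{table}[ht]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.5}
\setlength{\arraycolsep}{3pt}
$\begin{array}{|c||c|c|c|c|}
\hline
i,j&k=1&k=2&k=3&k=4\ (\gre=1)\\
\hline
1,1&\frac q2(\eta q-4-5\gre)+2+4\gre&\frac12(q-2)(q-2\eta)&\frac12(q^2-(4+\gre)q+4\eta)&\frac12(q-2)(q-3)\\
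1,2&\frac q2(q-2\eta)&\frac12(q-2)(\eta q-\gre)&\frac q2(q-2-\gre)&\frac q2(q-2)\\
1,3&\frac q2(q^2-(4+\gre)q+4\eta)&\frac q2(q-2)(q-2-\gre)&\frac12(q-2)h&\frac q2(q-2)^2\\
1,4&\eta(q-3)&\eta(q-2)&\eta(q-2)&q-2\\
2,2&\frac q2(\eta q-\gre)&\frac q2(q-2\gre)&\frac q2(q-\gre)&\frac q2(q-1)\\
2,3&\frac{q^2}2(q-2-\gre)&\frac q2(q-2)(q-\gre)&\frac q2h&\frac{q^2}2(q-2)\\
2,4&\eta q&\eta(q-1)&\eta q&q\\
3,3&\frac q2(q-2)h&\frac q2(q-2)h&\frac q2(q-2)h-\gre q(q-3)&\frac q2(q-2)h\\
3,4&\eta q(q-2)&\eta q(q-2)&\eta h&q(q-2)\\
4,4&2\eta&2\eta&2\eta&q^2-1\\
\hline
\end{array}$
\caption{\label{tab}The parameters $p^k_{i,j}(\gre)$, with $\eta=1+\gre$ and $h=q^2-2q-\gre$.}
\end{table}

For $q\geq4$ the fusion thus has four classes on $\cL_1$ and three on $\cL_{-1}$. For $q=2$ the
relations $R_1$ and $R_3$ are empty, and the columns $k=1,3$ of the table do not apply.

To prepare for the proof, fix $\gre$. All matrices below are indexed by $\cL_\gre$, and
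$A_0=I,A_1,\ldots,A_4$ are the adjacency matrices of $R_0,\ldots,R_4$ on this set; their sum is $J$.
For a divisor $d$ of $q^2-1$, the sum of the $U_a$ over the subgroup of order $d$ of $\bF_{q^2}^*$ is
block diagonal by (\ref{inv}). Let $K_d$ be its block on $\cL_\gre$, which is symmetric by (\ref{U}).
Multiplying subgroups of a cyclic group, we obtain from Lemma~\ref{rep} that
\begin{equation}\label{K}
K_dK_{d'}=\gcd(d,d')\,K_{{\rm lcm}(d,d')},\qquad K_dJ=JK_d=dJ .
\end{equation}
Since $q$ is even, $q-1$ and $q+1$ are coprime. So $I$, $J$ and the three matrices
\begin{equation}\label{XYZ}
X=\gre qK_{q-1}+\frac2qJ,\qquad Y=\gre qK_{q+1},\qquad Z=\gre K_{q^2-1}+\frac2{q^2}J
\end{equation}
span an algebra. The next lemma identifies it.

\begin{lem}\label{sums}
We have
\[
X=(1+\gre q)I+A_1+A_2+A_4,\qquad Y=(1+\gre q)I+A_1-A_2+A_4,\qquad Z=\eta I+A_4 .
\]
\end{lem}

\begin{proof}
Let $\ell,m\in\cL_\gre$ and $c=\rhoh(\ell,m)$, so that $\chi(c)=1$. By (\ref{U}), the
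$(\ell,m)$-entry of $\gre q^2(K_d-I)$ is the sum of $\chi(\gl c)$ over all $\gl=1/(1+a)$ with $a^d=1$
and $a\neq1$. Now $a^q=a$ is equivalent to $\gl^q=\gl$, and $a^q=a^{-1}$ is equivalent to
$\gl^q=\gl+1$. So for $d=q-1$, $q+1$ and $q^2-1$ respectively, $\gl$ runs through
\[
\bF_q\setminus\{0,1\},\qquad\omega+\bF_q,\qquad\bF_{q^2}\setminus\{0,1\},
\]
where $\omega^q+\omega=1$.

Let $\chi_0$ be the canonical additive character of $\bF_q$, so that $\chi(x)=\chi_0(x+x^q)$. Then
$\sum_{\gl\in\bF_q}\chi(\gl c)=q[c\in\bF_q]$, and $\chi(\omega c)=\chi_0(c)$ for $c\in\bF_q$. Hence
the three entries are
\[
q[c\in\bF_q]-2,\qquad q[c\in\bS_0]-q[c\in\bS_1],\qquad q^2[c=0]-2 .
\]
Substituting these in (\ref{XYZ}), and noting that $c=0$ exactly on $R_0\cup R_4$, gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{sums} can be inverted:
\begin{equation}\label{A}
\begin{aligned}
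A_1&=\tfrac12(X+Y)-Z-\gre(q-1)I,&\qquad A_2&=\tfrac12(X-Y),\\
A_3&=J-X+\gre qI,&A_4&=Z-\eta I .
\end{aligned}
\end{equation}
So $A_0,\ldots,A_4$ have the same span as $I,J,X,Y,Z$, and this span is an algebra. Hence
$R_0,\ldots,R_4$ induce an association scheme on $\cL_\gre$, for each $\gre$.

If three lines $\ell,m,n$ are not all of one type, then exactly two of the three pairs lie in $R_5$,
and membership of $R_5$ is a condition on types only. This gives (iii), with
$v_5(\gre)=|\cL_{-\gre}|$. So we have a coherent configuration. Its relations are invariant under
$\PGL(2,q^2)$, so it is a fusion of $\cR(q^2)$.

It remains to read off the parameters. By (\ref{K}) and (\ref{XYZ}), the matrices $J,X,Y,Z$ have row
sums $q^2(q^2+\gre)/2$, $q^2(q+\gre)$, $\gre q(q+1)$ and $\eta q^2$. With (\ref{A}) this gives (i).
In terms of $X,Y,Z$, the rules (\ref{K}) become
\begin{equation}\label{mult}
\begin{aligned}
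X^2&=\gre q(q-1)X+2q(q+\gre)J,&\qquad XY&=\gre q^2Z+2\gre qJ,\\
Y^2&=\gre q(q+1)Y,&XZ&=\gre q(q-1)Z+2\eta qJ,\\
Z^2&=\gre(q^2-1)Z+2\eta J,&YZ&=\gre q(q+1)Z .
\end{aligned}
\end{equation}
By Lemma~\ref{sums}, the entries of $(X,Y,Z)$ at a pair in $R_1$, $R_2$, $R_3$, $R_4$ are
\begin{equation}\label{val}
(1,1,0),\qquad(1,-1,0),\qquad(0,0,0),\qquad(1,1,1),
\end{equation}
respectively. Now $p^k_{i,j}(\gre)$ is the entry of $A_iA_j$ at a pair in $R_k$. So row $i,j$ of
Table~\ref{tab} results from expanding $A_iA_j$ by (\ref{A}) and (\ref{mult}), and then substituting
$0$ for $I$, $1$ for $J$, and the values (\ref{val}) for $(X,Y,Z)$. For instance,
\[
4A_2^2=X^2-2XY+Y^2=\gre q\bigl((q-1)X+(q+1)Y-2qZ\bigr)+2q(q-\gre)J
\]
takes the values $2q(\eta q-\gre)$, $2q(q-2\gre)$, $2q(q-\gre)$ and, with $\gre=1$, $2q(q-1)$. The
same substitution in the other nine products gives the rest of (ii).
\end{proof}

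The eigenvalues come at no extra cost. By (\ref{K}), the matrices $K_{q-1}/(q-1)$ and
$K_{q+1}/(q+1)$ are commuting projections with product $K_{q^2-1}/(q^2-1)$. Consider the vectors
orthogonal to the all-one vector on which these two projections act as $\sigma,\tau\in\{0,1\}$. There
$J,X,Y,Z$ act as $0$, $\gre q(q-1)\sigma$, $\gre q(q+1)\tau$ and $\gre(q^2-1)\sigma\tau$. Taking the
trace in (\ref{U}) shows that $K_d$ has rank $(q^4-1)/(2d)+(\gre q^2+1)/2$. So (\ref{A}) yields the
following nontrivial rows of the first eigenmatrix, the last of which occurs only for $\gre=1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|c}
\sigma,\tau&A_1&A_2&A_3&A_4&\text{multiplicity}\\
\hline
1,0&\gre(q-1)(q-2)/2&\gre q(q-1)/2&-\gre q(q-2)&-\eta&q(q^2+1)/2\\
0,1&\gre(q^2-q+2)/2&-\gre q(q+1)/2&\gre q&-\eta&(q-2)(q^2+1)/2\\
0,0&-\gre(q-1)&0&\gre q&-\eta&q(q-2)(q^2+1)/2\\
1,1&2-q&-q&-q(q-2)&q^2-3&q^2
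\end{array}
\]
For $\gre=-1$ this agrees with the matrix given in \cite[Section 7]{HX}.

\section{Further fusions}

The coarser fusions of \cite[Section 8]{HX} correspond to using fewer subgroups.

\begin{cor}
Let $q\geq4$ be even. Merging $R_1$ with $R_2$, or merging $R_1$, $R_2$ and $R_4$, again produces a
weakly symmetric coherent configuration. The relation $R_1\cup R_2\cup R_4$ defines a strongly
regular graph on $\cL_\gre$ with parameters
\[
v=\frac{q^2(q^2+\gre)}2,\quad k=(q^2-\gre)(q+\gre),\quad
\gl=2(q^2-1)+\gre q(q-1),\quad\mu=2q(q+\gre).
\]
\end{cor}

\begin{proof}
By (\ref{mult}), the span of $I,J,X,Z$ and the span of $I,J,X$ are algebras. By Lemma~\ref{sums}, the
first is spanned by $I,A_1+A_2,A_3,A_4$ and the second by $I,A_1+A_2+A_4,A_3$. The relation $R_5$ is
handled as in Theorem~\ref{main}. The graph has adjacency matrix $X-(1+\gre q)I$, so its parameters
follow from the row sum of $X$ and the formula for $X^2$ in (\ref{mult}).
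\end{proof}

The intersection parameters of these fusions are the corresponding sums of the parameters in
Theorem~\ref{main}. As noted in \cite{HX}, the two graphs have the parameters of the
Brouwer--Wilbrink graph ($\gre=1$) and of the Metz graph ($\gre=-1$). For the isomorphisms with those
graphs, see \cite{eehx} and \cite{MS}.

\end{document}
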